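\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ta}{\mathfrak{a}}
\newcommand{\rn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the stability criteria for rough systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duc, Hong and Cong gave explicit criteria for the exponential stability of a stationary solution of a rough differential equation and of its discretization. Their two proofs are separate: one uses the Doss--Sussmann transformation, the other a sewing argument for the squared distance between two solutions. We derive both criteria from one estimate of a rough integral and the ordinary variation of constants formula. The discrete criterion is obtained with smaller constants and no moment assumption. The continuous criterion is obtained with its original constants under a bound on $D^2g$ that the original proof uses tacitly, and with one extra factor in general. A counterexample shows that such a correction is necessary.
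\end{abstract}

\section{Introduction}

We study the local stability of stationary solutions of the rough differential equation
\begin{equation}\label{RDE}
dy=f(y)\,dt+g(y)\,dx
\end{equation}
on $\R^d$, driven by a random rough path $\bx=(x,\X)$ with stationary increments and understood in the sense of Gubinelli \cite{Gub}. We also study its discretization with step size $\Delta\in(0,1]$,
\begin{equation}\label{scheme}
y_{t+\Delta}=y_t+f(y_t)\Delta+g(y_t)x_{t,t+\Delta}+Dg(y_t)g(y_t)\X_{t,t+\Delta},\qquad t=0,\Delta,2\Delta,\dots
\end{equation}

Several methods are available for such questions. The semigroup method \cite{GAS,Duc19} applies when the drift is a perturbation of a fixed stable matrix. The multiplicative ergodic theorem gives stable manifolds, and local stability when the top Lyapunov exponent of the full linearization is negative \cite{GVR}; see also \cite{GaoLiu}. The Doss--Sussmann transformation turns \eqref{RDE} into an ordinary differential equation by means of the driftless flow \cite{RS,Duc22,DucJost}, and has recently been adapted to numerical schemes \cite{Duc26}.

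The work closest to ours is that of Duc, Hong and Cong \cite{DHC}. Their criteria involve the diffusion only through two numbers $C_g$ and $L_g$, recalled in \eqref{Cg} and \eqref{Lg}. The drift enters mainly through the logarithmic norm
\[
\ell(f,y):=\max_{|v|=1}\langle v,Df(y)v\rangle .
\]
Their main result, \cite[Theorem 1.1]{DHC}, summarizes two precise statements, \cite[Theorems 4.5 and 5.5]{DHC}. We prove them in the following form. Here $C_p$ is the sewing constant of \eqref{sewing}, and $N(\gamma)$, $N^\Delta(\lambda)$ are the interval counts of Section \ref{sec:stop}. These counts do not exceed the corresponding numbers of stopping times in \cite{DHC}.

\begin{theorem}[Main results]\label{main}
Assume $(\mathbf H_f)$, $(\mathbf H_g)$, $(\mathbf H_X)$ of Section \ref{sec:voc}. In each of the following cases $\ta$ is almost surely exponentially stable.
\begin{itemize}
\item[(i)] $\ta$ is a stationary solution of \eqref{RDE}; $|f(y)|,|Df(y)|\le C_f(1+|y|^\rho)$ and $\E|\ta|^\rho<\infty$ for some $C_f>0$, $\rho\ge1$; and for some $\lambda\in(0,\frac18]$,
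\begin{equation}\label{critC}
-\E\Big[\ell(f,\ta)+256\beta\lambda|f(\ta)|+64\lambda|Df(\ta)|\Big]>4\lambda\,\E N\Big(\frac{\lambda}{C_pC_g}\Big),
\quad \beta:=1\vee\frac{\|D^2g\|_\infty}{4C_g}.
\end{equation}
\item[(ii)] $\ta$ is a stationary solution of \eqref{scheme}; $L_f:=\|Df\|_\infty<\infty$; and for some $\lambda\in(0,\frac12)$, $\gamma>0$,
\begin{equation}\label{critD}
-\E\Big[\ell(f,\ta)+\tfrac12\Delta|Df(\ta)|^2\Big]>45\,C_pL_g\gamma\,\big[\E N(\gamma)+\E N^\Delta(\lambda)\big].
\end{equation}
\end{itemize}
\end{theorem}

Part (ii) contains \cite[Theorem 5.5]{DHC}; see Remark \ref{compare}. Part (i) differs from \cite[Theorem 4.5]{DHC} by the factor $\beta$, which is absent there. We have $\beta=1$ whenever $\|D^2g\|_\infty\le4C_g$, and in particular whenever $C_g\le4\|g\|_\infty$. The argument in \cite{DHC} bounds $\|D^2g\|_\infty$ by $C_g$ (see the proof of Proposition 2.1(ii) there), although the definition of $C_g$ does not imply this. Example \ref{counter} shows that the statement without $\beta$ is false in general.

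As in \cite{DHC}, we estimate the distance between two solutions on short intervals, multiply the estimates and apply Birkhoff's theorem. The simplification is in the short-interval estimate. In continuous time, \cite{DHC} needs bounds on the driftless flow, its Jacobian, the inverse Jacobian and the Lipschitz constant of the inverse Jacobian. In discrete time it starts again, and applies a further sewing argument to exponentially weighted increments of the squared distance. None of this is needed here. In both settings the difference $h$ of two solutions satisfies
\[
h_t=h_s+\int_s^tA_uh_u\,du+Z_t,
\]
where $A$ is an average of $Df$ and $Z$ is a rough integral. We bound $Z$ in the supremum norm and then treat it like an additive noise: $h-Z$ solves a linear differential or difference equation with no rough term.

The ingredients are classical. The bound on $Z$ is the local Lipschitz estimate of Gubinelli \cite{Gub} and Davie \cite{Davie}, of which \cite[Propositions 2.1 and 5.2]{DHC} are also versions. We prove it in full, after a rescaling that keeps the constants simple. Variation of constants underlies the semigroup method \cite{GAS,Duc19}, where the matrix is constant and the semigroup stays inside the rough integral. From rough path theory, the proof of Theorem \ref{main} quotes only the sewing inequality \eqref{sewing}.

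\begin{example}\label{counter}
There are smooth compactly supported $f,g$ on $\R^2$, a smooth noise satisfying $(\mathbf H_X)$, and a bounded stationary solution $\ta$ of \eqref{RDE} such that \eqref{critC} holds with $\beta$ replaced by $1$, but $\ta$ is not Lyapunov stable. The solution travels around a circle on which $g$ oscillates rapidly, and a very small noise resonates with this oscillation. The details are in Appendix \ref{app:proofs}.
\end{example}

Section \ref{sec:voc} contains the hypotheses and the short-interval estimate, and Section \ref{sec:stop} counts the intervals. Parts (i) and (ii) of Theorem \ref{main} are proved in Sections \ref{sec:cont} and \ref{sec:disc}. The appendix contains the rough path notation, the proof of the bound on $Z$, and the counterexample.

\section{Rough differential equations, variation of constants}\label{sec:voc}

We treat the two systems together. For \eqref{RDE} put $\Delta=0$ and $\T=[0,\infty)$. For \eqref{scheme} put $\T=\{0,\Delta,2\Delta,\dots\}$ and read integrals as sums over $u\in[s,t)\cap\T$:
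\[
\int_s^tF_u\,du:=\sum_u F_u\Delta,\qquad \int_s^tY\,dx:=\sum_u\big(Y_ux_{u,u+\Delta}+Y'_u\X_{u,u+\Delta}\big).
\]
With $g(y)'=Dg(y)g(y)$, both systems become
\[
y_t=y_s+\int_s^tf(y_u)\,du+\int_s^tg(y)\,dx,\qquad s\le t\text{ in }\T.
\]
We make the following assumptions.

\medskip
$(\mathbf H_f)$ $f\in C^1(\R^d,\R^d)$. If $\Delta=0$, equation \eqref{RDE} has a unique global solution for every initial value.

\smallskip
$(\mathbf H_g)$ $g\in C^3_b(\R^d,\mathcal L(\R^m,\R^d))$.

\smallskip
$(\mathbf H_X)$ $\bx(\omega)$ is a $\frac1p$-H\"older rough path on compact intervals, with $2<p<3$. There is a measurable, measure preserving flow $\theta$ with $\bx_{s,t}(\theta_u\omega)=\bx_{s+u,t+u}(\omega)$, and $(\theta_u)_{u\in\T}$ is ergodic.

\medskip
The growth conditions on $f$ in \cite[Section 2]{DHC} guarantee the global solvability in $(\mathbf H_f)$; see \cite{RS}. For $\Delta>0$, ergodicity along the grid is also the property used in \cite{DHC}, where Birkhoff averages are taken over grid points.

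Write $g_j:=\|D^jg\|_\infty$. The constants of \cite{DHC} are
\begin{align}
C_g&:=\max\big\{g_1,\sqrt{g_0g_1},\sqrt{g_0g_2},\sqrt{g_0g_3},(g_0^2g_2)^{1/3},(g_0^2g_3)^{1/3}\big\},\label{Cg}\\
L_g&:=\max\big\{g_1,g_2,\sqrt{g_0g_1},\sqrt{g_0g_2},\sqrt{g_0g_3},(g_0^2g_3)^{1/3}\big\}.\label{Lg}
\end{align}
Let $c=C_g$ if $\Delta=0$ and $c=L_g$ if $\Delta>0$, and put $b:=\max\{g_2/c,\ g_0g_3/c^2\}$. Then
\begin{equation}\label{bc}
bg_0\le c,\qquad g_1\le c,\qquad g_2\le bc,\qquad g_0g_3\le bc^2 .
\end{equation}
Moreover $b\le4\beta$ if $\Delta=0$, and $b\le1$ if $\Delta>0$. For constant $g$ we read $b=0$, $\beta=1$ and $\lambda/0=\infty$; otherwise $b,c>0$.

With $B(z,r)$ the closed ball, define
\[
M_r(z):=\max_{B(z,r)}\ell(f,\cdot)+\frac\Delta2\max_{B(z,r)}|Df|^2,\qquad
\kappa_r(z):=\max_{B(z,r)}|Df|+b\max_{B(z,r)}|f| .
\]
Let $y$ and $\ta$ be any two solutions, let $h=y-\ta$, and let $I=[s,t]\cap\T$ with $s,t\in\T$. For $v\in I$,
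\begin{equation}\label{linear}
h_v=h_s+\int_s^vA_uh_u\,du+Z_v,
\end{equation}
where
\[
A_u:=\int_0^1Df(\ta_u+\sigma h_u)\,d\sigma,\qquad Z_v:=\int_s^v\big(g(y)-g(\ta)\big)\,dx .
\]
In the next two propositions $r,\varepsilon,\delta$ are numbers such that
\begin{equation}\label{local}
|h_u|\le r\ \text{ for }u\in I\setminus\{t\},\qquad C_p\,c\,\rn{\bx}_{p,I}\le\varepsilon,\qquad \int_s^t\kappa_r(\ta_u)\,du\le\delta .
\end{equation}
The first proposition is the only rough path estimate we need. It is proved in Appendix \ref{app:proofs}.

\begin{proposition}\label{rough}
If \eqref{local} holds and $\varepsilon^2\le\frac1{32}$, then $\|Z\|_{\infty,I}\le(2+4\delta)\,\varepsilon\,\|h\|_{\infty,I}$.
\end{proposition}

\begin{proposition}\label{step}
If \eqref{local} holds, then
\[
|h_t|\le\exp\Big\{\int_s^tM_r(\ta_u)\,du+K\varepsilon\Big\}|h_s|,\qquad\text{with }
K=\begin{cases}4&\text{if }\varepsilon\le\frac18\text{ and }\delta\le\frac1{16},\\[2pt] 40&\text{if }\delta+16\varepsilon^2\le\frac12 .\end{cases}
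\]
\end{proposition}

\begin{proof}
Let $U(t,u)$ be the propagator of $\dot\xi=A\xi$ if $\Delta=0$, and of $\xi_{u+\Delta}=(\mathrm{Id}+\Delta A_u)\xi_u$ if $\Delta>0$. In the first case $\frac{d}{du}|\xi_u|^2\le2M_r(\ta_u)|\xi_u|^2$. In the second,
\begin{equation}\label{euler}
|\xi+\Delta A_u\xi|^2=|\xi|^2+2\Delta\langle\xi,A_u\xi\rangle+\Delta^2|A_u\xi|^2\le e^{2\Delta M_r(\ta_u)}|\xi|^2 .
\end{equation}
In both cases $|U(t,u)|\le\exp\int_u^tM_r(\ta_v)\,dv$. Put $M=\int_s^tM_r(\ta_v)\,dv$. Then $|U(t,s)|\le e^M$, and since $M_r\ge-\kappa_r$ we have $|U(t,u)|\le e^{M+\delta}$ for all $u\in I$. Taking $u=t$ gives $1\le e^{M+\delta}$.

By \eqref{linear}, $h-Z$ solves the linear equation with matrix $A$ and forcing $AZ$. Hence
\[
h_t=U(t,s)h_s+Z_t+\int_s^tU(t,u+\Delta)A_uZ_u\,du .
\]
As $\int_s^t|A_u|\,du\le\delta$, it follows that
\[
|h_t|\le e^M\big(|h_s|+(1+\delta)e^\delta\|Z\|_{\infty,I}\big).
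\]
Also $\|h\|_{\infty,I}\le|h_s|+\delta\|h\|_{\infty,I}+\|Z\|_{\infty,I}$ by \eqref{linear}. Proposition \ref{rough} now gives $|h_t|\le e^M(1+K'\varepsilon)|h_s|$ with
\[
K'=\frac{(2+4\delta)(1+\delta)e^\delta}{1-\delta-(2+4\delta)\varepsilon},
\]
provided the denominator is positive. In the first case the denominator is at least $\frac{21}{32}$, and $K'\le\frac{51}{14}e^{1/16}<4$. In the second it is at least $\frac12+16\varepsilon^2-4\varepsilon\ge\frac14$, and $K'\le24\sqrt e<40$.
\end{proof}

\section{Stopping time analysis}\label{sec:stop}

Only the number of stopping times matters, so we work with covering numbers.

Call a compact interval $J$ \emph{$\gamma$-small} if $\rn{\bx}_{p,J}\le\gamma$. Let $N(\gamma,S)$ be the least number of $\gamma$-small intervals covering $S\subset[0,\infty)$.

For a stationary solution $\ta$ of \eqref{scheme} (Definition \ref{def}), call an interval $[s,t]$ with $s\le t$ in $\T$ \emph{$\lambda$-short} if, with $I=[s,t]\cap\T$,
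\begin{equation}\label{short}
\big(L_f+2\lambda\|f(\ta)\|_{\infty,I}\big)(t-s)+(4C_p+1)L_g[x]_{p,I}+(4C_p+1)^2L_g^2[\X]_{q,I}\le\lambda .
\end{equation}
Let $N^\Delta(\lambda,S)$ be the least number of $\lambda$-short intervals covering $S\cap\T$. Single grid points are $\lambda$-short, and both properties pass to subintervals. We abbreviate
\[
N(\gamma):=N(\gamma,[0,1)),\qquad N^\Delta(\lambda):=N^\Delta(\lambda,[0,1)).
\]

The criteria in \cite{DHC} use the greedy stopping times of Cass, Litterer and Lyons \cite{CLL}. These start a new interval whenever $\rn{\bx}_p$ reaches $\gamma$, or whenever the left side of \eqref{short} reaches $\lambda$. The numbers of such intervals in $[0,1]$ are denoted there by $N^*(\gamma,\bx,[0,1])$ and $N^*(\lambda,\mathcal S,[0,1])$, respectively. An interval of the first kind is $\gamma$-small. The grid points in an interval of the second kind, right endpoint excluded, span a $\lambda$-short interval. Therefore
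\begin{equation}\label{greedy}
N(\gamma)\le N^*(\gamma,\bx,[0,1]),\qquad N^\Delta(\lambda)\le N^*(\lambda,\mathcal S,[0,1]).
\end{equation}

\begin{lemma}\label{count}
Almost surely,
\[
\limsup_{t\to\infty}\frac{N(\gamma,[0,t])}t\le\E N(\gamma),\qquad
\limsup_{t\to\infty}\frac{N^\Delta(\lambda,[0,t])}t\le\E N^\Delta(\lambda).
\]
\end{lemma}

\begin{proof}
Let $n(S)$ be either count, and let $n_0=n([0,1))$. For the first count take $\T=[0,\infty)$ and $\Delta=0$; the flow is ergodic whenever it is ergodic along a grid. Let $\tau=\min(\T\cap[1,\infty))$ and $t\in\T$. For each $u\in[0,\tau)\cap\T$, the set $[0,t]\cap\T$ is covered by $[0,1)$ and the intervals $[v,v+1)$ with $v\in\{u,u+\tau,u+2\tau,\dots\}$, $v\le t$. So $n([0,t])\le n_0+\sum_vn_0\circ\theta_v$. Averaging over $u$ gives
\[
n([0,t])\le n_0+\frac1\tau\int_0^{t+\Delta}n_0\circ\theta_v\,dv .
\]
Since $\tau\ge1$, the claim follows from Birkhoff's theorem.
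\end{proof}

\section{Lyapunov stability of rough differential equations}\label{sec:cont}

The next definition and lemma apply to both time sets.

\begin{definition}\label{def}
A random point $\ta$ is a \emph{stationary solution} if $\ta_t:=\ta(\theta_t\omega)$, $t\in\T$, is a solution. It is \emph{almost surely exponentially stable} if there are a constant $\mu>0$ and random variables $C,R\in(0,\infty)$ such that, almost surely, every solution $y$ with $|y_0-\ta_0|<R$ satisfies
\[
|y_t-\ta_t|\le Ce^{-\mu t}|y_0-\ta_0|\qquad\text{for all }t\in\T.
\]
\end{definition}

This implies both Lyapunov stability and exponential attraction, as required in \cite[Definition 4.3]{DHC}.

\begin{lemma}\label{exit}
Let $r>0$, and let $(\Lambda_t)_{t\in\T}$ be the sum of a continuous and a nondecreasing process, with $\limsup_{t\to\infty}\Lambda_t/t<-\mu$ almost surely for some constant $\mu>0$. Suppose that for every solution $y$ and every $t\in\T$, the difference $h=y-\ta$ satisfies
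\begin{equation}\label{growth}
|h_u|\le r\ \text{ for all }u\in[0,t)\cap\T\quad\Longrightarrow\quad|h_t|\le e^{\Lambda_t}|h_0| .
\end{equation}
Then $\ta$ is almost surely exponentially stable.
\end{lemma}

\begin{proof}
The random variable $C=\sup_te^{\Lambda_t+\mu t}$ is almost surely finite. Let $|h_0|<R:=r/C$. If there were a first time $t$ with $|h_t|\ge r$, then \eqref{growth} would give $|h_t|\le C|h_0|<r$. So \eqref{growth} applies at all times, and $|h_t|\le Ce^{-\mu t}|h_0|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
For $r\le1$ we have $|M_r|\le\kappa_r\le\kappa_1$, and $\kappa_1(\ta)$ is integrable by the growth and moment assumptions. Put $\gamma=\lambda/(C_pC_g)$. By dominated convergence, \eqref{critC} and $b\le4\beta$, there is $r\in(0,1]$ with
\begin{equation}\label{neg}
\E\big[M_r(\ta)+64\lambda\kappa_r(\ta)\big]+4\lambda\,\E N(\gamma)<0 .
\end{equation}
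Suppose $|h|\le r$ on $[0,t)$. Cut $[0,t]$ into $N(\gamma,[0,t])$ intervals that are $\gamma$-small. Cut again at the first time $\int_0^v\kappa_r(\ta_u)\,du$ reaches each positive multiple of $\frac1{16}$. This gives at most $N(\gamma,[0,t])+16\int_0^t\kappa_r(\ta_u)\,du$ pieces. On each piece, Proposition \ref{step} applies with $\varepsilon=\lambda$, $\delta=\frac1{16}$ and $K=4$. Multiplying the estimates gives \eqref{growth} with
\[
\Lambda_t=\int_0^t\big[M_r(\ta_u)+64\lambda\kappa_r(\ta_u)\big]du+4\lambda N(\gamma,[0,t]).
\]
By Birkhoff's theorem and Lemma \ref{count}, $\limsup\Lambda_t/t$ is almost surely at most the left side of \eqref{neg}. Lemma \ref{exit} completes the proof.
\end{proof}

\section{Lyapunov stability of discrete systems}\label{sec:disc}

The only new feature is that a cut may fall inside a step of the scheme. As in \cite{DHC}, such steps are estimated directly from \eqref{scheme}.

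\begin{proof}[Proof of Theorem \ref{main}(ii)]
The functions $M_r$ are uniformly bounded. By \eqref{critD} we can therefore choose $r>0$ with $1+r\le\frac1{2\lambda}$ and
\begin{equation}\label{negD}
\E M_r(\ta)+45\,C_pL_g\gamma\,\big[\E N(\gamma)+\E N^\Delta(\lambda)\big]<0 .
\end{equation}
Suppose $|h|\le r$ on $[0,t)\cap\T$, and put $n_t=N(\gamma,[0,t])+N^\Delta(\lambda,[0,t])$. Cut $[0,t]$ into $N(\gamma,[0,t])$ intervals that are $\gamma$-small. Also split its grid points into $N^\Delta(\lambda,[0,t])$ consecutive blocks that span $\lambda$-short intervals, and place a cut between neighbouring blocks. There are fewer than $n_t$ cuts. Call a step $[u,u+\Delta]$ \emph{cut} if $(u,u+\Delta]$ contains a cut. The remaining steps form at most $n_t$ maximal runs.

\emph{Runs.} A run $[s,s']$ is both $\gamma$-small and $\lambda$-short. Put $I=[s,s']\cap\T$ and $\varepsilon=C_pL_g\rn{\bx}_{p,I}$, so that $\varepsilon\le C_pL_g\gamma$. Since $\rn{\bx}_{p,I}^2\le[x]_{p,I}^2+[\X]_{q,I}$ and $(4C_p+1)L_g[x]_{p,I}\le1$, the last two terms on the left of \eqref{short} add up to at least $16\varepsilon^2$. Since $b\le1$,
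\[
\delta:=\int_s^{s'}\kappa_r(\ta_u)\,du\le\big((1+r)L_f+\|f(\ta)\|_{\infty,I}\big)(s'-s).
\]
Dividing \eqref{short} by $2\lambda$ thus gives $\delta+16\varepsilon^2\le\frac12$. By Proposition \ref{step},
\[
|h_{s'}|\le\exp\Big\{\int_s^{s'}M_r(\ta_u)\,du+40\,C_pL_g\gamma\Big\}|h_s| .
\]

\emph{Cut steps.} A step with $j\ge1$ cuts is a union of at most $j+1$ consecutive $\gamma$-small intervals. By Chen's relation,
\[
|x_{u,u+\Delta}|\le(j+1)\gamma\le2j\gamma,\qquad|\X_{u,u+\Delta}|\le\tfrac12(j+1)(j+2)\gamma^2\le3j^2\gamma^2 .
\]
The maps $g$ and $Dg\,g$ are Lipschitz with constants $L_g$ and $2L_g^2$. With $D=\max_{B(\ta_u,r)}|Df|$ we have $\Delta M_r(\ta_u)\ge-\Delta D+\frac12(\Delta D)^2\ge-\frac12$, so $e^{\Delta M_r(\ta_u)}\ge\frac12$. Put $z=jL_g\gamma$. Then \eqref{scheme}, \eqref{euler} and $1+4z+12z^2\le e^{5z}$ give
\[
|h_{u+\Delta}|\le\big(e^{\Delta M_r(\ta_u)}+2z+6z^2\big)|h_u|\le\exp\big\{\Delta M_r(\ta_u)+5jL_g\gamma\big\}|h_u| .
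\]

Multiplying over all runs and cut steps, and using $C_p\ge1$, we obtain \eqref{growth} with
\[
\Lambda_t=\int_0^tM_r(\ta_u)\,du+45\,C_pL_g\gamma\,n_t .
\]
By Birkhoff's theorem and Lemma \ref{count}, $\limsup\Lambda_t/t$ is almost surely at most the left side of \eqref{negD}. Lemma \ref{exit} completes the proof.
\end{proof}

\begin{remark}\label{compare}
In \cite[Theorem 5.5]{DHC} it is assumed that $|\ta|\in L^p$ and
\[
-\E\ell(f,\ta)-\tfrac12L_f^2\Delta>K_0L_g\gamma\,\big[\E N^*(\gamma,\bx,[0,1])+2\,\E N^*(\lambda,\mathcal S,[0,1])\big],
\]
where $K_0=5(1+\lambda)(1+2C_p)^2e^{12\lambda+2\lambda^2}\vee\frac32e^{6L_f\Delta}$. Since $K_0\ge5(1+2C_p)^2\ge45C_p$ for $C_p\ge1$, this condition and \eqref{greedy} imply \eqref{critD}.
\end{remark}

\section{Appendix}

\subsection{Rough paths and rough integrals}

We use the Euclidean norm on $\R^d$ and the operator norm on $d\times d$ matrices. Other tensors carry norms for which the norm of a product is at most the product of the norms. Put $q=p/2$, and $y_{u,v}=y_v-y_u$ for a path $y$. For a set $I\subset\R$, a two-parameter function $F$ and $k\ge1$, let
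\[
[F]_{k,I}:=\sup\Big\{\Big(\sum_i|F_{u_i,u_{i+1}}|^k\Big)^{1/k}:\ u_0<\dots<u_n\text{ in }I\Big\}.
\]
For a path this is applied to its increments. A rough path satisfies Chen's relation $\X_{s,t}=\X_{s,u}+\X_{u,t}+x_{s,u}\otimes x_{u,t}$, and we set $\rn{\bx}_{p,I}:=([x]_{p,I}^p+[\X]_{q,I}^q)^{1/p}$.

A pair $(Y,Y')$ is \emph{controlled} by $x$ if $Y'$ has finite $p$-variation and $R^Y_{u,v}:=Y_{u,v}-Y'_ux_{u,v}$ has finite $q$-variation. By definition, a solution $y$ is controlled on compact intervals, with $y'=g(y)$. The sewing inequality states that there is $C_p\ge1$, depending only on $p$, such that for every controlled pair, all $u\le v$ in $\T$ and $J=[u,v]\cap\T$,
\begin{equation}\label{sewing}
\Big|\int_u^vY\,dx-Y_ux_{u,v}-Y'_u\X_{u,v}\Big|\le C_p\big([x]_{p,J}[R^Y]_{q,J}+[Y']_{p,J}[\X]_{q,J}\big).
\end{equation}
See \cite{Gub,FH} for continuous time and \cite{Davie,BFT} for discrete sewing. As in \cite{DHC}, the same letter $C_p$ serves for both. Our proofs work with any $C_p\ge1$ for which \eqref{sewing} holds on the time set in question.

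\subsection{Proofs}\label{app:proofs}

\begin{proof}[Proof of Proposition \ref{rough}]
If $g$ is constant, then $Z=0$. Otherwise replace
\[
(y,\ \ta,\ x,\ \X,\ f,\ g)\quad\text{by}\quad\big(by,\ b\ta,\ cx,\ c^2\X,\ bf(\cdot/b),\ \tfrac bc\,g(\cdot/b)\big).
\]
This preserves the equation and $A$, and multiplies both $h$ and $Z$ by $b$. By \eqref{bc} and \eqref{local} we may therefore assume
\[
g_0,\ g_1,\ g_2,\ g_0g_3\le1,\qquad C_p\rn{\bx}_{p,I}\le\varepsilon,\qquad\alpha+\varphi\le\delta,
\]
where $\alpha:=\int_s^t|A_u|\,du$ and $\varphi:=\int_s^t|f(y_u)|\vee|f(\ta_u)|\,du$. Then $G:=Dg\,g$ satisfies $|G|\le1$, $|DG|\le2$ and $|D^2G|\le4$. From $\varepsilon^2\le\frac1{32}$ we get
\begin{equation}\label{numbers}
5\varepsilon\le1,\qquad\varepsilon+2\varepsilon^2\le\tfrac14,\qquad2\varepsilon+\tfrac{23}2\varepsilon^2\le\tfrac34 .
\end{equation}

All norms below are taken over $I$. For a controlled pair put $E^Y_{u,v}=\int_u^vY\,dx-Y_ux_{u,v}$. The $q$-th power of a $q$-variation is superadditive in the interval, so \eqref{sewing} and Minkowski's inequality give
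\begin{equation}\label{sew2}
[E^Y]_q\le\varepsilon[R^Y]_q+\varepsilon^2\big(\|Y'\|_\infty+[Y']_p\big).
\end{equation}
We also use the identity
\begin{equation}\label{Phi}
R^{g(y)}_{u,v}=\Phi\big(y_u,\ g(y_u)x_{u,v},\ R^y_{u,v}\big),\qquad\Phi(z,\xi,w):=g(z+\xi+w)-g(z)-Dg(z)\xi .
\end{equation}
For $|\xi|\le g_0|x_{u,v}|$, Taylor's formula gives
\begin{equation}\label{taylor}
|\Phi|,\ |\partial_z\Phi|\le|w|+\tfrac12|x_{u,v}|^2,\qquad|\partial_\xi\Phi|\le|w|+|x_{u,v}|,\qquad|\partial_w\Phi|\le1 .
\end{equation}

\emph{One solution.} We have $[y]_p\le\varepsilon+[R^y]_q$ and, by \eqref{taylor}, $[R^{g(y)}]_q\le[R^y]_q+\frac12\varepsilon^2$. Since $R^y_{u,v}=\int_u^vf(y)+E^{g(y)}_{u,v}$, \eqref{sew2} and \eqref{numbers} yield
\[
[R^y]_q\le\varphi+\varepsilon\big([R^y]_q+\tfrac12\varepsilon^2\big)+\varepsilon^2\big(1+2\varepsilon+2[R^y]_q\big)\le\varphi+\tfrac32\varepsilon^2+\tfrac14[R^y]_q .
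\]
The same holds for $\ta$. Hence, with $\eta:=\frac43\varphi+2\varepsilon^2$,
\[
[R^y]_q,\ [R^\ta]_q\le\eta,\qquad[y]_p,\ [\ta]_p\le\varepsilon+\eta .
\]

\emph{The difference.} Let $Y=g(y)-g(\ta)$ and $Y'=G(y)-G(\ta)$. Put
\[
H=\|h\|_\infty,\qquad P=[R^y-R^\ta]_q,\qquad Q=[E^Y]_q .
\]
Then $\|Y\|_\infty\le H$ and $[h]_p\le\varepsilon H+P$. By \eqref{linear}, $R^y_{u,v}-R^\ta_{u,v}=\int_u^vAh+E^Y_{u,v}$. So $Q$ is finite and $P\le Q+\alpha H$.

Integrate the derivative of $\Phi$ along the segment between its arguments in \eqref{Phi} for $\ta$ and for $y$. With $S=\frac12(|R^y|+|R^\ta|)$, the bounds \eqref{taylor} give, at every pair $(u,v)$,
\[
|R^Y|\le\big(S+\tfrac12|x|^2\big)H+(S+|x|)\,|x|\,H+|R^y-R^\ta| .
\]
Thus $[R^Y]_q\le(\eta+\varepsilon\eta+\frac32\varepsilon^2)H+P$. From $Y'=\big(\int_0^1DG(\ta+\sigma h)\,d\sigma\big)h$ we get
\[
\|Y'\|_\infty\le2H,\qquad[Y']_p\le2[h]_p+4(\varepsilon+\eta)H\le2P+(6\varepsilon+4\eta)H .
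\]
Insert these bounds in \eqref{sew2}, and use \eqref{numbers} and $P\le Q+\alpha H$:
\[
Q\le(\varepsilon+2\varepsilon^2)P+\varepsilon H\big(2\varepsilon+\tfrac{15}2\varepsilon^2+(1+5\varepsilon)\eta\big)
\le\tfrac14Q+\varepsilon H\big(2\alpha+\tfrac34+\tfrac83\varphi\big).
\]
Hence $Q\le(1+4\delta)\varepsilon H$. Finally $Z_v=Y_sx_{s,v}+E^Y_{s,v}$, so $|Z_v|\le\varepsilon H+Q\le(2+4\delta)\varepsilon H$.
\end{proof}

The remaining construction is not used in the proof of Theorem \ref{main}.

\begin{proof}[Details of Example \ref{counter}]
Let $(\varrho,\psi)$ be polar coordinates of $y\in\R^2$ and let $J$ be the rotation by $\pi/2$. Let $\chi$ be smooth, supported in $(\frac12,2)$ and equal to $1$ near $1$. For positive integers $k,n$ and $v\in\R^3$ put
\[
f(y)=\chi(\varrho)\big[(1-\varrho)y+(1+n^{-1}\sin n\psi)Jy\big],\qquad g(y)v=\chi(\varrho)(v_1+v_2\sin k\psi)Jy .
\]
Below, $C$ denotes constants independent of $k$ and $n$. Since $g_j\le Ck^j$, we have $C_g\le Ck^{3/2}$. For smooth $x$ the unit circle is invariant, and on it \eqref{RDE} reads
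\begin{equation}\label{angle}
\dot\psi=1+n^{-1}\sin n\psi+\dot x^1+\dot x^2\sin k\psi .
\end{equation}
The function $\phi_t=t+n^{-1}\sin nt$ solves \eqref{angle} for $x=z$, where
\[
\dot z^1_t=\cos nt-n^{-1}\sin n\phi_t-\dot z^2_t\sin k\phi_t,\qquad\dot z^2_t=2k^{-1}\cos kt,\qquad\dot z^3_t=n^{-1}\cos t .
\]
Note that $\dot z$ is $2\pi$-periodic. Let $\omega$ be uniform on $\R/2\pi\mathbb Z$, let $\theta_t\omega=\omega+t$, and let $x_t=z_{\omega+t}-z_\omega$, lifted by its iterated integrals. The third component only ensures that $x$ determines $\omega$, so that $\theta$ is the shift on path space. Then $(\mathbf H_X)$ holds, as do all the moment and growth conditions of \cite{DHC}, and $\ta=(\cos\phi_\omega,\sin\phi_\omega)$ is a stationary solution.

\emph{The noise is small.} Fix $k$ and let $n\to\infty$. The derivatives $\dot z$ stay bounded, and the increments of $z$ converge locally uniformly to those of $k^{-2}\Gamma(kt)$, where $\Gamma(s)=(\frac12\cos2s,\,2\sin s,\,0)$. By interpolation and the continuity of Young integrals \cite{FV}, the lifts converge in $p$-variation on $[0,8]$. Since $\Gamma$ is a function of $\sin s$, it retraces one arc and its iterated integrals are bounded. So its increments over $[s,t]$, and the square roots of the norms of its iterated integrals, are at most $C\min\{1,t-s\}\le C(t-s)^{1/p}$. For large $n$ and all $\omega$ it follows that
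\[
C_pC_g\rn{\bx}_{p,[0,1]}\le Ck^{3/2}k^{1/p-2}=Ck^{1/p-1/2}.
\]
As $p>2$, we can fix $k$ so that this is less than $\lambda:=10^{-4}$. Then $N(\gamma)=N^*(\gamma,\bx,[0,1])=1$ for $\gamma=\lambda/(C_pC_g)$.

\emph{The criterion holds.} On the unit circle, the symmetric part of $Df$ in the polar frame is $\mathrm{diag}(-1,\cos n\psi)$. There $\ell(f,\cdot)=\cos n\psi$, $|f|\le2$ and $|Df|\le3$. Since $\frac45u^2\le u\sin u\le u^2$ on $[-1,1]$,
\[
\E\ell(f,\ta)=\frac1{2\pi}\int_0^{2\pi}\cos(s+\sin s)\,ds=-\frac1{2\pi}\int_0^{2\pi}\sin s\,\sin(\sin s)\,ds\in\Big[-\frac12,-\frac25\Big].
\]
With $\beta$ replaced by $1$, the left side of \eqref{critC} is thus at least $\frac25-704\lambda>4\lambda$.

\emph{The solution is unstable.} Along $\phi$, the logarithm of the derivative of the time-$2\pi$ map of \eqref{angle} is
\[
\int_0^{2\pi}\big(\cos n\phi_t+2\cos kt\,\cos k\phi_t\big)\,dt\ge-\pi+2\pi-o(1)\qquad(n\to\infty).
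\]
For large $n$ and every $\omega$, the point $\ta(\omega)$ is therefore a repelling fixed point of the period map on the circle. Hence $\ta$ is not Lyapunov stable. Replacing $(g,x)$ by $(\sigma g,x/\sigma)$ changes neither the solutions nor the criterion, so $C_g$ can also be made arbitrarily small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFT} C. Bayer, P. K. Friz, N. Tapia, \emph{Stability of deep neural networks via discrete rough paths}, SIAM J. Math. Data Sci. 5 (2023); arXiv:2201.07566.

\bibitem{CLL} T. Cass, C. Litterer, T. Lyons, \emph{Integrability and tail estimates for Gaussian rough differential equations}, Ann. Probab. 41 (2013).

\bibitem{Davie} A. M. Davie, \emph{Differential equations driven by rough paths: an approach via discrete approximation}, Appl. Math. Res. Express (2008); arXiv:0710.0772.

\bibitem{Duc19} L. H. Duc, \emph{Asymptotic stability of controlled differential equations. Part II: rough integrals}, arXiv:1905.08236.

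\bibitem{Duc22} L. H. Duc, \emph{Random attractors for dissipative systems with rough noises}, Discrete Contin. Dyn. Syst. 42 (2022).

\bibitem{Duc26} L. H. Duc, \emph{Taming discrete rough paths via strong Lyapunov functions}, arXiv:2607.06266.

\bibitem{DHC} L. H. Duc, P. T. Hong, N. D. Cong, \emph{Stability criteria for rough systems}, arXiv:2410.07842.

\bibitem{DucJost} L. H. Duc, J. Jost, \emph{Strong Lyapunov functions for rough systems}, arXiv:2508.14559.

\bibitem{FH} P. K. Friz, M. Hairer, \emph{A Course on Rough Paths}, 2nd ed., Springer, 2020.

\bibitem{FV} P. K. Friz, N. B. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{GaoLiu} X. Gao, J. Liu, \emph{Random dynamical systems generated by rough differential equations driven by controlled rough paths}, arXiv:2609.24637.

\bibitem{GAS} M. J. Garrido-Atienza, B. Schmalfu\ss, \emph{Local stability of differential equations driven by H\"older-continuous paths with H\"older index in $(1/3,1/2)$}, SIAM J. Appl. Dyn. Syst. 17 (2018).

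\bibitem{GVR} M. Ghani Varzaneh, S. Riedel, \emph{Invariant manifolds and stability for rough differential equations}, arXiv:2311.02030.

\bibitem{Gub} M. Gubinelli, \emph{Controlling rough paths}, J. Funct. Anal. 216 (2004).

\bibitem{RS} S. Riedel, M. Scheutzow, \emph{Rough differential equations with unbounded drift term}, J. Differential Equations 262 (2017).

\end{thebibliography}

\end{document}
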